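\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{Water waves in branching channels and the Korteweg--de Vries equation on star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Korteweg--de Vries dynamics on a star graph, including its vertex condition, is derived from the three-dimensional Euler equations with a free surface. The water fills finitely many rectangular channels, of arbitrary widths and depths, which meet at a junction of arbitrary Lipschitz shape. The approximation holds on the full KdV time scale for every dissipative solution of the Euler equations, and such solutions exist globally. Each edge carries two KdV waves, which are coupled at the vertex by an explicit scattering matrix that depends only on the widths and depths. For smooth junctions of constant depth we also justify the first correction, through which the angles enter. As consequences, we determine the solitons into which a solitary wave splits at a fork, and we show that a scalar KdV equation on the graph fails, whatever its vertex conditions, unless the channels satisfy a balance relation.
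\end{abstract}

\maketitle

\section{Introduction}

We study the Euler equations with a free surface,
\begin{equation}\label{euler}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\Pi=-\rho e_3,
\end{equation}
in a container $D\subset\R^3$ made of $N$ semi-infinite straight channels that open into a bounded junction. Here $\rho$ is the indicator function of the water. The velocity $u$ is divergence free in the water and tangent to the walls, the pressure $\Pi$ vanishes outside the water, and gravity is normalized to one. At rest the surface is $z=0$. The $j$-th channel has width $b_j$, depth $h_j$ and long wave speed $c_j=\sqrt{h_j}$. Seen from far away $D$ is a metric star graph, and we ask which equation on this graph governs waves of height $\eps^2$ and length $\eps^{-1}$.

On a single line the answer is the Korteweg--de Vries (KdV) equation. On a graph one also needs conditions at the vertex. Mugnolo, Noja and Seifert \cite{MNS} studied the conditions under which the linear part of KdV generates a unitary group or a contraction semigroup, and found large families of them. They left two questions open: which conditions are the physical ones, and how the geometry of the fork, its angles for instance, enters a one-dimensional model. The nonlinear theory has since advanced to local well-posedness \cite{Cav,CM}, instability of stationary states \cite{AC}, solitary waves \cite{MNS2}, and global existence and local decay \cite{CdN}. In all these works the vertex condition is postulated, and the most recent of them still records that no choice is generally accepted.

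Hydraulics has long used continuity of the level and conservation of the discharge at a junction \cite{Sto,Lig}. These rules and their angle-dependent variants have been examined formally and numerically for shallow water and Boussinesq models \cite{NS,CDG,BPR}, and simulations of the BBM equation on a tree show a reflected wave \cite{BC}. The picture of a solitary wave that is rescaled by an inhomogeneity and then splits under the KdV flow goes back to \cite{TZ,Joh}. See \cite{KT} for a formal treatment with reflection, in elastic bars. To our knowledge, none of this has been derived from \eqref{euler} in a branching channel. The proofs of the KdV approximation on the line \cite{Cra,SW,BCL,AL} rest on a Cauchy theory in high Sobolev norms. The Cauchy theories with contact lines that we know of, such as \cite{ABZ,MW}, do not cover a fork.

We prove that the correct model is the following. Let $x>0$ be the distance from the junction along channel $j$. The elevation of the surface there is
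\begin{equation}\label{ansatz}
\bar\zeta=\eps^2A_j^+\bigl(\eps(t-x/c_j),\eps^3x\bigr)+\eps^2A_j^-\bigl(\eps(t+x/c_j),\eps^3x\bigr).
\end{equation}
The outgoing wave $A_j^+(\theta,\chi)$ and the incoming wave $A_j^-(\theta,\chi)$ solve KdV equations in which the position $\chi$ along the edge is the evolution variable:
\begin{equation}\label{kdv}
\pm c_j\,\partial_\chi A_j^\pm=\frac{3}{2h_j}A_j^\pm\partial_\theta A_j^\pm+\frac{h_j}{6}\partial_\theta^3A_j^\pm,\qquad A_j^\pm(\cdot,0)=a_j^\pm .
\end{equation}
At the vertex their traces are related by
\begin{equation}\label{S}
a^+=Sa^-,\qquad S_{jk}=\frac{2Y_k}{Y}-\delta_{jk},\qquad Y_j=b_jc_j,\quad Y=\sum_kY_k .
\end{equation}
A wave of the form \eqref{ansatz} has size $\eps^{3/2}$ in the energy norm. Theorem~\ref{thm:main} shows that every solution of \eqref{euler} that starts within $O(\eps^2)$ of it stays within $O(\eps^2)$ for times of order $\eps^{-3}$, before, during and after the passage through the junction. The junction may contain corners, steps, islands and beaches, and none of these affects \eqref{S}. The shape appears at the next order. For smooth junctions of constant depth, Theorem~\ref{thm:second} shows that the condition
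\[
a^+=Sa^--\eps M\,\partial_\theta a^-
\]
reduces the error to $O(\eps^3)$ outside the time of passage. The matrix $M$ is computed from a Neumann problem in the planar shape of the fork. This is a nonlinear, free-surface counterpart of the improved Kirchhoff conditions of linear acoustics \cite{JS}.

By a solution we mean a dissipative solution, that is, a weak solution with a Reynolds defect that satisfies the energy inequality. Such solutions exist for all times and all data of finite energy. They include the classical solutions, and they may carry vorticity, overturn or splash. We claim neither uniqueness nor regularity for them: the estimates hold for all of them.

The proof uses the relative energy method \cite{Daf,Lio,BDS}. Our functional is analogous to the distance with which Ifrim, Pineau, Tataru and Taylor \cite{IPTT} compare two classical free-boundary flows, and modulated energies were used for KdV limits of other equations in \cite{CR,HK}. What makes the method work here is that the functional grows at a rate set only by the approximate flow. This rate is $\eps^3$ in the channels, which is exactly the inverse of the KdV time. It rises to $\eps^2$ at the junction, but only during a time of order $\eps^{-1}$. No derivative of the true solution is ever estimated.

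Section 2 constructs an approximate flow in one channel. Section 3 introduces dissipative solutions and proves the two theorems. Section 4 applies them to bends, to the splitting of a solitary wave, and to the scalar models of \cite{MNS}.

\section{The case of a single channel}

In this section the container is $\{x>0,\ 0<y<b,\ z>-h\}$. We drop the index $j$ and write $Z=z+h$. For a vector field $U$ and a function $p$ we put $P=p-z$ and
\begin{equation}\label{rs}
r=\partial_tU+(U\cdot\nabla)U+\nabla p,\qquad s=\partial_tP+U\cdot\nabla P=\partial_tp+U\cdot\nabla p-U_3 .
\end{equation}
Suppose that $U$ is divergence free and tangent to the walls. If $r=0$ on $\{P>0\}$ and $s=0$ on $\{P=0\}$, then water filling $\{P>0\}$, with velocity $U$ and pressure $P$, solves \eqref{euler}. We look for a pair $(U,p)$ for which these errors are small.

Fix $T>0$ and $L>cT$, and let $|t|\le T\eps^{-3}$ with $\eps$ small. Let $a^\pm$ range over a compact subset of the real Schwartz space. The KdV equation is globally well posed in that space \cite{Kat}, so the solutions $A^\pm$ of \eqref{kdv} and their derivatives are bounded in it for $0\le\chi\le L+1$. Implicit constants never depend on $\eps$ or $t$. With $\langle\theta\rangle=(1+\theta^2)^{1/2}$ we set
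\begin{gather*}
\theta^\pm=\eps(t\mp x/c),\qquad\chi=\eps^3x,\qquad w=\langle\theta^+\rangle^{-2}+\langle\theta^-\rangle^{-2},\\
\mu(t)=\langle\eps t\rangle^{-2},\qquad K(t)=\eps^3+\eps^2\mu(t),\qquad \sigma_{\rm ch}=\eps^7w+\eps^5\mu(t)\langle\eps x\rangle^{-2}.
\end{gather*}
Then $w\lesssim\mu$ for $\eps x\le2$, and $\|w\|_{L^2_x}\lesssim\eps^{-1/2}$. Integrating over $|t|\le T\eps^{-3}$ gives
\begin{equation}\label{integrals}
\int\mu\,dt\lesssim\eps^{-1},\qquad\int K\,dt\lesssim1,\qquad\int\|\sigma_{\rm ch}\|_{L^2_x}\,dt\lesssim\eps^{7/2}.
\end{equation}
The \emph{KdV wave} with traces $a^\pm$ is given, for $x<L\eps^{-3}$, by
\begin{equation}\label{wave}
\bar\zeta=\eps^2(A^++A^-),\qquad\bar v=\frac{\eps^2}{c}(A^+-A^-),\qquad\bar u=\one_{\{z\le1\}}\,(\bar v,0,-Z\bar v_x),
\end{equation}
where $A^\pm$ is evaluated at $(\theta^\pm,\chi)$. For larger $x$, which the wave does not reach, we set $\bar\zeta=0$ and $\bar u=0$.

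Let $\omega(\chi)$ be smooth, equal to $1$ for $\chi\le L$ and to $0$ for $\chi\ge L+1$. Define
\[
F^+=-\int_{-\infty}^\theta A^+,\qquad F^-=\int_\theta^\infty A^-,\qquad f=\eps\,\omega(\chi)\bigl(F^+(\theta^+,\chi)+F^-(\theta^-,\chi)\bigr).
\]
The operator $\mathcal B$ in the next lemma is that of Benney and Luke \cite{BL}.

\begin{lemma}\label{lem:f}
Every derivative of $f$ of order $k\ge1$ in $(t,x)$ is $O(\eps^{1+k}w)$, and
\[
\mathcal Bf:=-f_{tt}+hf_{xx}+\frac{h^2}2f_{xxtt}-\frac{h^3}6f_{xxxx}-f_tf_{xx}-2f_xf_{xt}=O(\sigma_{\rm ch}).
\]
\end{lemma}

\begin{proof}
We have $F^\pm_\theta=-A^\pm$. Since \eqref{kdv} is a conservation law, $F^\pm_\chi$ also decays rapidly in $\theta$. For $L\le\chi\le L+1$ we have $\mp\theta^\pm\gtrsim\eps^{-2}$. There $F^\pm$ and all their derivatives are smaller than any power of $\eps$, while $w\gtrsim\eps^4$. We may therefore ignore $\omega$.

On functions of $(\theta^\pm,\chi)$ one has $\partial_t=\eps\partial_\theta$ and $\partial_x=\mp(\eps/c)\partial_\theta+\eps^3\partial_\chi$. This gives the first claim. Together with $c^2=h$ and \eqref{kdv}, it also gives
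\[
\mathcal B(\eps F^\pm)=\eps^5\Bigl(\pm2cA^\pm_\chi-\frac h3A^\pm_{\theta\theta\theta}-\frac3hA^\pm A^\pm_\theta\Bigr)+O(\eps^7w)=O(\eps^7w).
\]
The quadratic terms that mix the two waves are $O(\eps^5\langle\theta^+\rangle^{-4}\langle\theta^-\rangle^{-4})$. Because $\theta^++\theta^-=2\eps t$ and $\theta^--\theta^+=2\eps x/c$, they are $O(\eps^5\mu\langle\eps x\rangle^{-2})$.
\end{proof}

We do not know in advance where the water is, so the approximate flow must be defined at all heights. Choose smooth cut-offs $\kappa$ and $\eta$, with $\kappa(z)=1$ for $z\le1$, $\kappa(z)=0$ for $z\ge2$, $\eta'\in C_c^\infty(1,2)$, $\eta(1)=0$ and $\eta(2)=1$. Put
\[
\kappa_*(x,z)=(1-\eta(\eps x))\,\kappa(z)+\eta(\eps x)\,\kappa(\eps z).
\]
Far from the mouth $x=0$ the cut-off thus acts at height $\eps^{-1}$. A cut-off at height one would create a shear of order $\eps^2$ there, which is too large. With $v=f_x$ and $\cC\Theta=(\partial_z\Theta,0,-\partial_x\Theta)$, define
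\begin{gather*}
\Psi=Zv-\frac{Z^3}6v_{xx},\qquad\phi=f-\frac{Z^2}2f_{xx}+\frac{Z^4}{24}f_{xxxx},\\
U=\cC(\kappa_*\Psi),\qquad p=-\kappa_*\Bigl(\phi_t+\frac12|\cC\Psi|^2\Bigr).
\end{gather*}
The field $U$ is divergence free and tangent to the bottom and the side walls.

We call a pair $(U,p)$ \emph{tame} if
\begin{equation}\label{tame}
|U|+|p|\lesssim\eps^2,\qquad|\nabla U|+|\partial_tU|+|\nabla p|+|\partial_tp|\lesssim K,\qquad|U_3|\lesssim K(1+|z|).
\end{equation}
Sums of tame pairs are tame. By \eqref{rs}, every tame pair satisfies
\begin{equation}\label{air}
|r|\lesssim K\quad\text{and}\quad|s|\lesssim K|P|\qquad\text{for }z>1 .
\end{equation}

\begin{lemma}\label{lem:channel}
The pairs $(U,p)$ and $(\cC(\eta\kappa_*\Psi),\eta p)$, where $\eta=\eta(x)$, are tame. For $z\le1$ the pair $(U,p)$ satisfies
\[
|r|\lesssim\sigma_{\rm ch},\qquad|s|\lesssim\sigma_{\rm ch}+\eps^3|P|,\qquad|U-\bar u|+|p-\bar\zeta|\lesssim\eps^4w .
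\]
\end{lemma}

\begin{proof}
On the support of $\kappa_*$ we have $Z\lesssim\eps^{-1}$. Hence the derivatives of order $k\ge0$ of $\cC\Psi$ and $\phi_t$ are $O(\eps^{2+k}w)$, and those of $\Psi$ in $(t,x)$ are $O(\eps^{2+k}Zw)$. Each derivative of $\eta(\eps x)\kappa(\eps z)$ gains a factor $\eps$. The remaining part of $\kappa_*$, and the function $\eta'(x)\kappa_*$, are supported where $Z\lesssim1$ and $w\lesssim\mu$. This proves tameness.

Now let $z\le1$, so that $\kappa_*=1$. The last estimate follows from $-f_t=\bar\zeta+O(\eps^4w)$ and $v=\bar v+O(\eps^4w)$, the second of which may be differentiated in $x$ for $\chi<L$. Next,
\[
U-\nabla\phi=-\frac{Z^4}{24}v_{xxxx}\,e_x=O(\eps^6w),\qquad r=\partial_t(U-\nabla\phi)+(\operatorname{curl}U)\times U=O(\eps^7w).
\]
Finally, $p=-f_t+\frac12Z^2f_{xxt}-\frac12f_x^2+O(\eps^6w)$, and each derivative in $t$ or $x$ gains a factor $\eps$. Therefore
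\[
s=-f_{tt}+Zf_{xx}+\frac{Z^2}2f_{xxtt}-\frac{Z^3}6f_{xxxx}-2f_xf_{xt}+O(\eps^7w).
\]
Substituting $Z=h+p-P=h-f_t-P+O(\eps^4w)$ yields $s=\mathcal Bf+O(\eps^3|P|+\eps^7w)$. Lemma~\ref{lem:f} concludes the proof.
\end{proof}

\section{The case of a star of channels}

Points of $\R^3$ are written $X=(X',z)$. From now on $D$ is a connected open set with locally Lipschitz boundary. It is bounded from below, and with each of its points it contains the vertical half-line above that point. We assume that $D\cap\{z<0\}$ is connected and that the horizontal projection $\Omega$ of $D$ is a disjoint union $\Omega_0\cup\Omega_1\cup\dots\cup\Omega_N$ with the following properties.
\begin{itemize}
\item The junction $\Omega_0$ is bounded.
\item For $j\ge1$, in suitable Cartesian coordinates, $\Omega_j=\{x>0,\ 0<y<b_j\}$. The closures of $\Omega_j$ and $\Omega\setminus\Omega_j$ meet only along $x=0$.
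\item The part of $D$ above $\Omega_j$ is $\Omega_j\times(-h_j,\infty)$.
\end{itemize}
The \emph{core} is the part of $D$ that remains when the regions $x>2$ of the channels are removed. A term with a factor $\eta=\eta(x)$ and an index $j$ is understood to vanish outside channel $j$.

\subsection{Dissipative solutions}

A \emph{test function} is the restriction to $\R\times D$ of an element of $C_c^\infty(\R\times\R^3)$. A \emph{test field} is a vector $\psi$ of test functions with $\dv\psi=0$ in $D$ and $\psi\cdot n=0$ almost everywhere on $\partial D$. For measurable $\rho\colon D\to[0,1]$ and $u\colon D\to\R^3$ the energy is
\[
E(\rho,u)=\int_D\frac12\rho|u|^2+z\bigl(\rho-\one_{\{z<0\}}\bigr)\,dX .
\]
Both terms of the integrand are nonnegative.

\begin{definition}\label{def:sol}
Let $E(\rho^0,u^0)<\infty$. A \emph{dissipative solution} on an interval $I$ with left endpoint $t_0$ consists of measurable functions $\rho\colon I\times D\to[0,1]$ and $u\colon I\times D\to\R^3$, and of a weakly measurable family $R(t)$ of finite measures on $\overline D$ with values in the positive semidefinite symmetric matrices. Write $|R|=\tr R(\overline D)$. We require that, for each test function $\varphi$, each test field $\psi$ and almost every $t\in I$,
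\begin{align}
\int_D\rho\varphi(t)-\int_D\rho^0\varphi(t_0)&=\int_{t_0}^t\!\int_D\rho\,(\partial_t\varphi+u\cdot\nabla\varphi),\label{mass}\\
\int_D\rho u\cdot\psi(t)-\int_D\rho^0u^0\cdot\psi(t_0)&=\int_{t_0}^t\Bigl(\int_D\rho\,(u\cdot\partial_t\psi+u\otimes u:\nabla\psi-\psi_3)+\int_{\overline D}\nabla\psi:dR\Bigr),\label{mom}\\
E(\rho(t),u(t))+\tfrac12|R(t)|&\le E(\rho^0,u^0).\label{energy}
\end{align}
\end{definition}

A classical solution of \eqref{euler} that conserves energy is a dissipative solution with $R=0$, since its pressure is continuous and drops out against test fields. So is every weak solution with the energy inequality. Of incompressibility we have kept only the constraint $\rho\le1$ and the restriction to divergence-free test fields. This enlarges the class, and so strengthens the estimates below.

\begin{proposition}\label{prop:exist}
For all data of finite energy there is a dissipative solution on $[t_0,\infty)$.
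\end{proposition}

\begin{proof}
We use a Galerkin scheme. Choose linearly independent, time-independent test fields $\psi_1,\psi_2,\dots$ whose span contains, for each ball of integer radius about the origin, a $C^1$-dense subset of the time-independent test fields supported in that ball. Fix extensions in $C_c^\infty(\R^3)$.

We seek $u_n=\sum_{k\le n}g_k(t)\psi_k$. Let $\Gamma_t$ be its flow, with $\Gamma_{t_0}=\mathrm{id}$, and let $\rho_n\,dX$ be the image of $\rho^0\one_D\,dX$ under $\Gamma_t$. The function $\one_D$ is a stationary solution of the continuity equation with velocity $u_n$, so $\Gamma_t$ preserves $\one_D\,dX$. Hence $0\le\rho_n\le\one_D$, and \eqref{mass} holds. With $\tilde\rho_n=\rho_n+1/n$ we impose, for $k\le n$,
\[
\int_D\tilde\rho_n\bigl(\partial_tu_n+(u_n\cdot\nabla)u_n\bigr)\cdot\psi_k=-\int_D\rho_n\,e_3\cdot\psi_k,\qquad\int_D\tilde\rho_nu_n\cdot\psi_k\Big|_{t_0}=\int_D\rho^0u^0\cdot\psi_k .
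\]
Since $\int\rho_nG=\int_D\rho^0\,G\circ\Gamma_t$, this is a locally Lipschitz differential equation for $(\Gamma_t-\mathrm{id},g)$ in $C_b(\R^3;\R^3)\times\R^n$. It conserves
\[
\int_D\tfrac12\tilde\rho_n|u_n|^2+z(\rho_n-\one_{\{z<0\}}),
\]
which at $t_0$ is at most $E(\rho^0,u^0)$ by the Cauchy--Schwarz inequality. The solution is therefore global.

Along a subsequence we have weak-$*$ convergence $\rho_n\to\rho$ in $L^\infty$, $\rho_nu_n\to m$ and $u_n/n\to0$ in $L^\infty_tL^2$, and $\tilde\rho_nu_n\otimes u_n\to\mathcal M$ in the dual of $L^1_tC_0(\overline D)$. The inequalities $\xi\cdot\mathcal M\xi-2\tau\,\xi\cdot m+\tau^2\rho\ge0$, for $\xi\in\R^3$ and $\tau\in\R$, survive in the limit. They show that $m=\rho u$ for some $u$ and that $R:=\mathcal M-\rho u\otimes u\ge0$. Inequality \eqref{energy} follows by lower semicontinuity. The identities \eqref{mass} and \eqref{mom} are linear in $(\rho,m,\mathcal M)$ and pass to the limit, the second one first for finite sums $\psi=\sum\gamma_k(t)\psi_k$ and then for all test fields by density.
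\end{proof}

\subsection{A stability estimate}

Let $U$ be a test field and $p$ a test function. Let $P,r,s$ be as in \eqref{rs}, and put $\bar\rho=\one_{\{P>0\}}$. The relative energy of a dissipative solution is
\[
\cE(t)=\frac12\int_D\rho|u-U|^2+\int_D|P|\,|\rho-\bar\rho|+\frac12|R| .
\]
We write $\cE_0$ for the same expression at $t_0$, formed with $(\rho^0,u^0)$ and $R=0$.

\begin{lemma}\label{lem:rel}
For almost every $t$,
\[
\cE(t)\le\cE_0+\int_{t_0}^t\Bigl(\int_D(\bar\rho-\rho)s-\rho(u-U)\cdot r-\rho(u-U)\otimes(u-U):\nabla U\,dX-\int_{\overline D}\nabla U:dR\Bigr).
\]
\end{lemma}

\begin{proof}
Since $0\le\rho\le1$, we have $|P||\rho-\bar\rho|=P_+-\rho P$. Therefore
\[
\cE=E+\tfrac12|R|-\int_D\rho u\cdot U+\int_D\rho\bigl(\tfrac12|U|^2-p\bigr)+\int_D\bigl(P_+-(-z)_+\bigr).
\]
We use \eqref{energy}, then \eqref{mom} with $\psi=U$, then \eqref{mass} with $\varphi=\frac12|U|^2-p$. The two middle integrals contribute the time integral of
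\[
-\int_D\rho(u-U)\cdot\bigl(\partial_tU+(u\cdot\nabla)U+\nabla p\bigr)-\int_D\rho\,(\partial_tp+U\cdot\nabla p-U_3)-\int_{\overline D}\nabla U:dR .
\]
The first bracket equals $r+((u-U)\cdot\nabla)U$ and the second equals $s$. The last integral in $\cE$ has time derivative $\int_D\bar\rho\,\partial_tP$. This equals $\int_D\bar\rho s$, because $\int_D\bar\rho\,U\cdot\nabla P=\int_DU\cdot\nabla P_+=0$.
\end{proof}

Now fix $T>0$ and $L>T\max_jc_j$, and let $I=[t_0,t_1]\subset[-T\eps^{-3},T\eps^{-3}]$. Given traces $a^\pm=(a_1^\pm,\dots,a_N^\pm)$, define $(\bar\zeta,\bar u)$ by \eqref{wave} in each channel and by zero above $\Omega_0$. The distance $d(t)\ge0$ from a dissipative solution to this KdV wave is given by
\begin{equation}\label{dist}
d(t)^2=\int_D\rho|u-\bar u|^2+\int_D|z-\bar\zeta|\,\bigl|\rho-\one_{\{z<\bar\zeta\}}\bigr|+|R| .
\end{equation}
Again $d_0$ denotes the corresponding quantity for the data. It vanishes for $\rho^0=\one_{\{z<\bar\zeta(t_0)\}}$ and $u^0=\bar u(t_0)$.

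To interpret $d$, note that every measurable $g\colon\R\to[0,1]$ and every $z_*\in\R$ satisfy
\begin{equation}\label{bath}
\Bigl(\int g\,dz\Bigr)^2\le4\int|z-z_*|\,g\,dz ,
\end{equation}
since for a given mass the right side is smallest when $g$ is the indicator of an interval centered at $z_*$. In the channels let $\zeta=\int_{-h_j}^\infty(\rho-\one_{\{z<0\}})\,dz$. This is the elevation of the surface whenever the surface is a graph. By \eqref{bath},
\begin{equation}\label{elev}
\|\zeta(t)-\bar\zeta(t)\|_{L^2(\Omega\setminus\Omega_0)}\le2\,d(t).
\end{equation}

\begin{proposition}\label{prop:stab}
Let a test field $U$ and a test function $p$ form a tame pair. Assume that on $D\cap\{z\le1\}$
\begin{equation}\label{hyp}
|r|\lesssim\sigma,\qquad|s|\lesssim\sigma+K|P|,\qquad|U-\bar u|+|p-\bar\zeta|\le\sigma_0,
\end{equation}
where $\sigma$ and $\sigma_0$ depend only on $(t,X')$ and $\|\sigma_0(t)\|_{L^2(\Omega)}\lesssim\eps^{7/2}+\eps^2\mu(t)$. Then, for small $\eps$, every dissipative solution on $I$ satisfies, for almost every $t$,
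\[
d(t)\lesssim d_0+\int_I\|\sigma\|_{L^2(\Omega)}\,dt'+\eps^{7/2}+\eps^2\mu(t_0)+\eps^2\mu(t).
\]
\end{proposition}

\begin{proof}
For small $\eps$ we have $|p|\le\frac12$ and $\partial_zP\le-\frac12$. For $z>1$ it follows that $P\le-\frac12$, and hence $\int_{D\cap\{z>1\}}\rho\le2\cE$. By \eqref{air} and \eqref{hyp}, and since $D$ is bounded from below,
\[
\int_D\rho|u-U||r|\lesssim\|\sigma\|_{L^2}\,\cE^{1/2}+K\cE .
\]
On each vertical line in $D$ we have $|P|\ge\frac12|z-z_*|$ for some $z_*$. So \eqref{bath} and the Cauchy--Schwarz inequality in $X'$ give
\[
\int_D|\bar\rho-\rho||s|\lesssim\|\sigma\|_{L^2}\,\cE^{1/2}+K\cE .
\]
The terms containing $\nabla U$ in Lemma~\ref{lem:rel} are $O(K\cE)$. Gronwall's lemma and \eqref{integrals} now yield
\[
\cE(t)^{1/2}\lesssim\cE_0^{1/2}+\int_I\|\sigma\|_{L^2}\,dt' .
\]

It remains to show that $\cE\lesssim d^2+\|\sigma_0\|_{L^2}^2$ and $d^2\lesssim\cE+\|\sigma_0\|_{L^2}^2$ at each time. We first compare the potential terms. If $z>1$, or if $|z-\bar\zeta|\ge2\sigma_0$, then $P$ and $\bar\zeta-z$ have the same sign and comparable size, so the two integrands are comparable. The remaining part of each vertical line has length at most $4\sigma_0$, and there both integrands are at most $3\sigma_0$. For the kinetic terms we use
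\[
\int_D\rho|U-\bar u|^2\lesssim\|\sigma_0\|_{L^2}^2+\eps^4\int_{D\cap\{z>1\}}\rho ,
\]
where the last integral is controlled by either potential term.
\end{proof}

\subsection{The vertex condition}

To pass through the junction we need only some incompressible flow that carries prescribed discharges. It does not have to resemble the true flow.

\begin{lemma}\label{lem:W}
There is a linear map $q\mapsto W[q]$, defined for $q\in\R^N$ with $\sum_jq_j=0$, with the following properties. The field $W[q]$ is smooth on $\overline D$, divergence free, tangent to $\partial D$, and zero for large $z$. It satisfies $|W[q]_3|\lesssim|q||z|$. For $x\ge2$ in channel $j$ it equals $\cC(\kappa Z\tilde v_j)$, where $\tilde v_j=q_j/(b_jh_j)$.
\end{lemma}

\begin{proof}
The function $g_j(z)=\partial_z(\kappa Z)$ has integral $h_j$ over $(-h_j,0)$ and integral $-h_j$ over $(0,\infty)$. Choose $\gamma_j\in C_c^\infty((-h_j,0)\cup(0,1))$ with the same two integrals, and choose $\beta_j\in C_c^\infty(0,b_j)$ with integral $b_j$. Put
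\[
\Theta_j(z)=\int_{-h_j}^z(g_j-\gamma_j),\qquad B_j(y)=\int_0^y(1-\beta_j).
\]
Then $\Theta_j$ vanishes at $-h_j$, at $0$ and for $z\ge2$, and $B_j$ vanishes at $0$ and $b_j$. The field
\[
\widetilde W=\sum_j\tilde v_j\bigl(\eta\,g_j\,e_x-\eta'B_j\gamma_j\,e_y-\eta'\Theta_j\,e_3\bigr)
\]
has all the required properties, except that its divergence is $\sum_j\tilde v_j\eta'\beta_j\gamma_j$.

Let $O^-$ and $O^+$ be the parts of the interior of the core where $z<0$ and $z>0$. By the assumptions on $D$, both are connected. The divergence of $\widetilde W$ is compactly supported in $O^-\cup O^+$, and its integral over $O^\mp$ is $\pm\sum_jq_j=0$. On a connected open set, every $C_c^\infty$ function with integral zero is the divergence of a $C_c^\infty$ field. We subtract two such fields from $\widetilde W$. Doing this for a basis of vectors $q$ gives a linear map.
\end{proof}

\begin{theorem}\label{thm:main}
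Let $a^-\colon\R\to\R^N$ be a Schwartz function, let $a^+=Sa^-$ with $S$ as in \eqref{S}, and let $T>0$ and $L>T\max_jc_j$. There are constants $C,\eps_0>0$, depending only on $D,a^-,T,L$, with the following property. If $0<\eps<\eps_0$ and $[t_0,t_1]\subset[-T\eps^{-3},T\eps^{-3}]$, then every dissipative solution on $[t_0,t_1]$ satisfies
\[
d(t)\le C\,(d_0+\eps^2)\qquad\text{for almost every }t\in[t_0,t_1].
\]
\end{theorem}

\begin{proof}
The relation $a^+=Sa^-$ says exactly that the levels and discharges at the mouths,
\begin{equation}\label{mouth}
\lambda_j(t)=\eps^2(a_j^++a_j^-)(\eps t),\qquad q_j(t)=\eps^2Y_j\,(a_j^+-a_j^-)(\eps t),
\end{equation}
satisfy $\lambda_1=\dots=\lambda_N=:\lambda$ and $\sum_jq_j=0$. Let $v^j,\Psi^j,U^j,p^j$ be the objects of Section 2 in channel $j$, and let $\tilde v_j=q_j/(b_jh_j)$. Define
\[
U=W[q(t)]+\sum_j\cC\bigl(\eta\,(\kappa_*\Psi^j-\kappa Z\tilde v_j)\bigr),\qquad p=\kappa\lambda+\sum_j\eta\,(p^j-\kappa\lambda).
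\]
For $x\ge2$ in channel $j$ this pair equals $(U^j,p^j)$. After a cut-off in time outside $I$, it therefore consists of a test field and a test function. It differs from $\sum_j(\cC(\eta\kappa_*\Psi^j),\eta p^j)$ by a pair supported in the core, which is $O(\eps^2\mu)$ together with its derivatives. Hence it is tame. Outside the core, \eqref{hyp} holds with $\sigma=\sigma_{\rm ch}$ and $\sigma_0=C\eps^4w$, by Lemma~\ref{lem:channel}.

Consider the core, with $z\le1$. By \eqref{wave} and \eqref{mouth} we have $v^j(t,0)=\tilde v_j+O(\eps^4\mu)$ and $p^j|_{x=0}=\lambda+O(\eps^4\mu)$. By Lemma~\ref{lem:f}, the functions $\Psi^j-Z\tilde v_j$ and $p^j-\lambda$ are then $O(\eps^3\mu)$ for $x\le2$, together with their derivatives. Thus
\[
U=W[q]+O(\eps^3\mu),\qquad p=\lambda+O(\eps^3\mu),
\]
again with derivatives. Since $q$ and $\lambda$ are $O(\eps^2\mu)$, while $\dot q$ and $\dot\lambda$ are $O(\eps^3\mu)$, we obtain
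\[
|r|\lesssim\eps^3\mu,\qquad|s|\lesssim\eps^3\mu+|W[q]_3|\lesssim\eps^3\mu+\eps^2\mu|z|\lesssim\eps^3\mu+K|P| .
\]
So \eqref{hyp} holds in the core with $\sigma=\eps^3\mu$ and $\sigma_0=C\eps^2\mu$. By \eqref{integrals} we have $\int_I\|\sigma\|_{L^2}\lesssim\eps^2$, and Proposition~\ref{prop:stab} gives the result.
\end{proof}

\begin{remark}
The matrix $S$ preserves $\sum_jY_ja_j$ and $\sum_jY_ja_j^2$, and \eqref{kdv} preserves $\int A\,d\theta$ and $\int A^2\,d\theta$. The limit model therefore conserves both mass and energy, for any number of channels. In contrast, the scalar Airy equation admits a unitary dynamics only on balanced graphs \cite{MNS}.
\end{remark}

\subsection{Memory of the geometry}

In this subsection $D=\Omega\times(-h,\infty)$, and $\partial\Omega$ is smooth.

\begin{lemma}\label{lem:G}
Let $q\in\R^N$ and $\gamma\in\R$ satisfy $\sum_jq_j+|\Omega_0|\gamma=0$. There is a unique $G=G[q,\gamma]\in C^\infty(\overline\Omega)$ with $h\Delta G=-\gamma$ in $\Omega$ and $\partial_nG=0$ on $\partial\Omega$ such that, in channel $j$,
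\[
G=\frac{q_jx}{b_jh}-\frac{\gamma x^2}{2h}+g_j+G^{\rm d},\qquad\sum_jY_jg_j=0 .
\]
Here the $g_j$ are constants, and $G^{\rm d}$ is harmonic and $O(e^{-\delta x})$ with all its derivatives, for some $\delta>0$. The function $G$ depends linearly on $(q,\gamma)$.
\end{lemma}

\begin{proof}
Subtract $\sum_j\eta\,(q_jx/b_j-\gamma x^2/2)/h$. What remains is a homogeneous Neumann problem with a smooth right-hand side of bounded support, whose integral vanishes by the hypothesis. By the Poincar\'e inequality on a bounded part of $\Omega$ and the Riesz theorem, it has a solution with gradient in $L^2(\Omega)$, unique up to a constant. This solution is smooth by elliptic regularity. Expanding it in the functions $\cos(n\pi y/b_j)$ gives the asymptotics, and the normalization fixes the constant.
\end{proof}

For $\sum_jq_j=0$ we write $\Phi[q]=G[q,0]$ and $(\Lambda q)_j=g_j$. Thus $\Phi[q]$ is the potential flow through the fork with discharges $q$. For $a\in\R^N$ define
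\begin{equation}\label{M}
\ell(a)=\frac2Y\sum_kY_ka_k,\qquad Q(a)_j=Y_j\bigl(\ell(a)-2a_j\bigr),\qquad(Ma)_j=\bigl(\Lambda Q(a)\bigr)_j+\frac{|\Omega_0|}Y\,\ell(a).
\end{equation}
The first term of $M$ expresses the inertia of the water in the junction, and the second its capacity to store water.

\begin{theorem}\label{thm:second}
Let $D=\Omega\times(-h,\infty)$ with $\partial\Omega$ smooth. In Theorem~\ref{thm:main}, replace the vertex condition by
\[
a^+=Sa^--\eps M\,\partial_\theta a^- .
\]
Then, for almost every $t\in[t_0,t_1]$,
\[
d(t)\le C\bigl(d_0+\eps^3+\eps^2\mu(t_0)+\eps^2\mu(t)\bigr).
\]
In particular $d(t)\le C(d_0+\eps^3)$ if $|t_0|,|t|\ge\eps^{-3/2}$.
\end{theorem}

\begin{proof}
The traces $a^+$ lie in a compact subset of the Schwartz space, so Section 2 applies. Put
\[
\lambda^0(t)=\eps^2\ell(a^-(\eps t)),\qquad q^0(t)=\eps^2Q(a^-(\eps t)),\qquad\lambda=\lambda^0-|\Omega_0|\dot\lambda^0/Y .
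\]
By \eqref{M} and the normalization of $\Lambda$, the quantities \eqref{mouth} now satisfy
\[
\lambda_j=\lambda-(\Lambda\dot q^0)_j,\qquad\sum_jq_j=-|\Omega_0|\dot\lambda^0,\qquad q-q^0=O(\eps^3\mu).
\]
We may therefore define $G=G[q,\dot\lambda^0]$. By linearity,
\begin{equation}\label{Gt}
\partial_tG-\Phi[\dot q^0]=G[\dot q-\dot q^0,\ddot\lambda^0],\qquad|\dot q-\dot q^0|+|\ddot\lambda^0|\lesssim\eps^4\mu .
\end{equation}
In channel $j$, the functions $\partial_xG$ and $\lambda-\Phi[\dot q^0]$ agree, up to exponentially decaying terms, with
\[
\tilde v_j=\frac{q_j}{b_jh}-\frac{\dot\lambda^0x}h\qquad\text{and}\qquad\tilde p_j=\lambda_j-\frac{\dot q_j^0\,x}{b_jh},
\]
respectively. These are also the Taylor polynomials at the mouth of the channel flow, up to $O(\eps^4\mu)$. Indeed, at $x=0$ the definition of $f$ gives
\[
f_x=\frac{q_j}{b_jh}+O(\eps^4\mu),\quad f_{xx}=-\frac{\dot\lambda^0}h+O(\eps^4\mu),\quad-f_t=\lambda_j,\quad-f_{tx}=-\frac{\dot q_j^0}{b_jh}+O(\eps^4\mu),
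\]
and all derivatives of $f$ of order at least three are $O(\eps^4\mu)$ for $x\le2$. Hence, together with their derivatives,
\begin{equation}\label{match}
\Psi^j-Z\tilde v_j=O(\eps^4\mu),\qquad p^j-\tilde p_j=O(\eps^4\mu)\qquad(x\le2,\ z\le1).
\end{equation}

Let $V$ and $\pi$ be obtained from
\[
\nabla G-\sum_j\eta\,\tilde v_j\,e_x\qquad\text{and}\qquad\lambda-\Phi[\dot q^0]-\sum_j\eta\,\tilde p_j
\]
by multiplying by $1-\eta(\eps x)$ in the channels. The planar field $V$ is tangent to $\partial\Omega$. Both $V$ and $\pi$ are $O(\eps^2\mu)$ with their derivatives, with an extra factor $e^{-\delta x}$ in the channels. Define
\[
U=\sum_j\cC(\eta\kappa_*\Psi^j)+\bigl(\partial_z(\kappa Z)\,V,\,-\kappa Z\dv V\bigr),\qquad p=\sum_j\eta\,p^j+\kappa\pi .
\]
This is a tame pair consisting of a test field and a test function. It satisfies the third condition of \eqref{hyp} as in the previous proof. We estimate $r$ and $s$ for $z\le1$.

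In the core, \eqref{match} gives, with derivatives,
\[
U=\bigl(\nabla G,\,Z\dot\lambda^0/h\bigr)+O(\eps^4\mu),\qquad p=\lambda-\Phi[\dot q^0]+O(\eps^4\mu).
\]
The quadratic terms in $r$ and $s$ are $O(\eps^4\mu)$. So \eqref{Gt} yields $r=O(\eps^4\mu)$, and
\[
s=\dot\lambda^0-Z\dot\lambda^0/h+O(\eps^4\mu)=-z\dot\lambda^0/h+O(\eps^4\mu)=O(K|P|+\eps^4\mu).
\]
For $2\le x\le\eps^{-1}$ in channel $j$ we have $U=U^j+(\nabla G^{\rm d},0)$ and $p=p^j-\Phi^{\rm d}[\dot q^0]$, where $\Phi^{\rm d}$ is the decaying part of $\Phi$. The linear terms that these corrections add to $r$ cancel up to $O(\eps^4\mu e^{-\delta x})$, by \eqref{Gt}. The new quadratic terms and $\partial_t\Phi^{\rm d}[\dot q^0]$ are of the same order. For $x\ge\eps^{-1}$ the whole correction is $O(\eps^4\mu e^{-\delta x/2})$ with its derivatives. Moreover, replacing $p^j-z$ by $P$ in the bound of Lemma~\ref{lem:channel} costs only $O(\eps^5\mu e^{-\delta x})$.

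Thus \eqref{hyp} holds with $\sigma=\eps^4\mu$ in the core and $\sigma=\sigma_{\rm ch}+\eps^4\mu e^{-\delta x/2}$ outside it. By \eqref{integrals} we have $\int_I\|\sigma\|_{L^2}\lesssim\eps^3$, and Proposition~\ref{prop:stab} applies.
\end{proof}

\section{Examples}

\subsection{The case of a bend}

The term $\eps M\partial_\theta a^-$ changes the wave by an amount of order $\eps^{5/2}$ in $L^2$, which exceeds the error in Theorem~\ref{thm:second}. The simplest example shows that this term does detect angles.

\begin{example}
Let $\Omega$ be an embedded strip of constant width $b$, centered on a smooth curve that is straight outside an arc of length $l$. Let $\Omega_0$ be the part along this arc, so that $|\Omega_0|=bl$. Denote by $k$ the curvature of the arc and by $\vartheta=\int k$ the angle through which it turns. Take $a^-=(a,0)$. Then $Sa^-=(0,a)$, so nothing is reflected at leading order.

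Let $\Phi$ be the harmonic function with Neumann conditions that is asymptotic to $-x-l_*/2$ in the first channel and to $x+l_*/2$ in the second. This defines the number $l_*$. In \eqref{M} we have $\ell(a^-)=a$ and $\Phi[Q(a^-)]=(a/c)\Phi$. Hence
\[
a_1^+=-\eps\,\frac{l-l_*}{2c}\,a',\qquad a_2^+=a-\eps\,\frac{l+l_*}{2c}\,a' .
\]
We claim that
\begin{equation}\label{angle}
l-l_*\ge\frac{b^2\vartheta^2}{12\,(l+b)} .
\end{equation}
Let $\nu$ be the signed distance from the center line, and let $\tau=\nabla^\perp\nu$ be the unit field pointing from the first channel to the second. It is divergence free and tangent to the walls. On $\Omega$ truncated at $x=x_0$, Green's formula shows that both $\int|\nabla\Phi|^2$ and $\int\nabla\Phi\cdot\tau$ equal $b(2x_0+l_*)+o(1)$. The area of this set is $b(2x_0+l)$. Consequently
\[
b\,(l-l_*)=\int_\Omega|\nabla\Phi-\tau|^2 .
\]
Let $g=b^2/4-\nu^2$ on $\Omega_0$ and $g=(b^2/4-\nu^2)(1-x/b)_+$ in the channels. Then $g\in H_0^1(\Omega)$, so $\int\nabla\Phi\cdot\nabla^\perp g=0$. In normal coordinates, whose Jacobian is $1\mp k\nu$, one finds
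\[
\Bigl|\int_\Omega\tau\cdot\nabla^\perp g\Bigr|=\frac{b^3|\vartheta|}6,\qquad\int_\Omega|\nabla g|^2=\frac{b^3l}3+\frac{13\,b^4}{45}\le\frac{b^3(l+b)}3 .
\]
The Cauchy--Schwarz inequality gives \eqref{angle}. For a straight channel $l_*=l$. Every bend with $\vartheta\ne0$, on the other hand, sends back a wave of relative size $\eps$, with a coefficient bounded below in terms of the angle.
\end{example}

\subsection{A solitary wave at a fork}

We return to a general container. Take $a_j^-=0$ for $j\ge2$, and
\[
a_1^-(\theta)=\alpha\sech^2(k\theta),\qquad k^2=\frac{3\alpha}{4h_1^2},\qquad\alpha>0 .
\]
Then $A_1^-=\alpha\sech^2\bigl(k(\theta-\alpha\chi/(2h_1c_1))\bigr)$ is a soliton that travels toward the junction. Consider dissipative solutions on $[-\eps^{-3},\infty)$ with $d_0=o(\eps^{3/2})$. They exist by Proposition~\ref{prop:exist}. The choice of $L$ affects $d_0$ only by terms smaller than any power of $\eps$.

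\begin{corollary}\label{cor:fission}
Let $\tau>0$, and let $t_\eps$ be times outside the exceptional null sets of Theorem~\ref{thm:main} with $\eps^3t_\eps\to\tau$. Then in channel $j$, as $\eps\to0$,
\[
\eps^{-2}\zeta\bigl(t_\eps,\,c_j(t_\eps-\theta/\eps),\,y\bigr)\longrightarrow A_j^+(\theta,c_j\tau)\qquad\text{in }L^2_{\rm loc}\bigl(\R\times[0,b_j]\bigr).
\]
If $S_{j1}>0$, define $\nu_j>0$ by $\nu_j(\nu_j+1)=2S_{j1}h_1^2/h_j^2$. As $\tau\to\infty$, exactly $\lceil\nu_j\rceil$ solitons emerge from the limit profile, and their amplitudes are
\[
\alpha\,\frac{h_j^2}{h_1^2}\,(\nu_j-n)^2,\qquad n=0,1,\dots,\lceil\nu_j\rceil-1 .
\]
If $S_{j1}\le0$, which can happen only for the reflected wave $j=1$, no soliton emerges.
\end{corollary}

\begin{proof}
At the indicated point we have $\theta^+=\theta$, $\theta^-\to\infty$ and $\chi\to c_j\tau$. The convergence follows from Theorem~\ref{thm:main} and \eqref{elev}.

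In the variables $\xi=-\theta$ and $t'=h_j\chi/(6c_j)$, the function $V=3A_j^+/(2h_j^2)$ solves $V_{t'}+6VV_\xi+V_{\xi\xi\xi}=0$. We use the following classical result \cite{ES,GT}. Let $V(0)$ be a real Schwartz function, and let $-k_n^2$ be the negative eigenvalues of $-\partial_\xi^2-V(0)$. Then there are phases $\xi_n$ such that, for each $\delta>0$,
\[
\sup_{\xi\ge\delta t'}\Bigl|V-\sum_n2k_n^2\sech^2\bigl(k_n(\xi-4k_n^2t'-\xi_n)\bigr)\Bigr|\to0\qquad(t'\to\infty).
\]
Here $V(0)=2S_{j1}(h_1/h_j)^2k^2\sech^2(k\xi)$. If $S_{j1}\le0$ there is no negative eigenvalue. Otherwise this is the P\"oschl--Teller potential, for which $k_n=k(\nu_j-n)$ with integers $0\le n<\nu_j$. The corresponding amplitudes for $A_j^+$ are $4h_j^2k_n^2/3$.
\end{proof}

\begin{example}
For three identical channels, $S_{11}=-1/3$ and $S_{21}=S_{31}=2/3$, whatever the angles. A wave of depression is reflected, and each branch receives one soliton, of amplitude $\frac14(\sqrt{19/3}-1)^2\alpha\approx0.575\,\alpha$. If the depths are equal and $b_1>b_2+\dots+b_N$, then $1<\nu_j<2$ for $j\ge2$ and $0<\nu_1<1$. In that case each branch receives two solitons and one soliton travels back.
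\end{example}

\subsection{Scalar models on the star graph}

As in \cite{MNS}, divide the edges into a nonempty set $\mathsf E_-$ of incoming edges and a set $\mathsf E_+$ of outgoing ones. Put $\xi=\pm x$ on $\mathsf E_\pm$. The scalar model is
\begin{equation}\label{scalar}
\partial_t\mathsf u_j+c_j\partial_\xi\mathsf u_j+\frac{3c_j}{4h_j}\partial_\xi(\mathsf u_j^2)+\frac{c_jh_j^2}6\partial_\xi^3\mathsf u_j=0 ,
\end{equation}
supplemented by vertex conditions. Let $a_j^-=0$ for $j\in\mathsf E_+$. Consider dissipative solutions on $I=[-T\eps^{-3},T\eps^{-3}]$ with $d_0=O(\eps^2)$. We say that functions $\mathsf u_j^\eps\in L^\infty(I;L^2)$ \emph{describe the flow} in channel $j$ if $\|\mathsf u_j^\eps-\zeta\|_{L^\infty(I;L^2(\Omega_j))}=o(\eps^{3/2})$.

\begin{corollary}\label{cor:scalar}
\textup{(a)} If $j\in\mathsf E_-$ and $(Sa^-)_j\not\equiv0$, then no family of distributional solutions of \eqref{scalar} describes the flow in channel $j$, whatever is imposed at the vertex. Hence a scalar model can be valid for all incoming waves only if there is a single incoming edge, say $j=1$, and
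\begin{equation}\label{balance}
b_1\sqrt{h_1}=\sum_{j\ge2}b_j\sqrt{h_j} .
\end{equation}

\textup{(b)} Suppose that $\mathsf E_-=\{1\}$, that \eqref{balance} holds, and that all depths are equal. Impose at the vertex
\begin{equation}\label{delta}
\mathsf u_1=\dots=\mathsf u_N,\qquad b_1\partial_\xi\mathsf u_1=\sum_{j\ge2}b_j\partial_\xi\mathsf u_j,\qquad b_1\partial_\xi^2\mathsf u_1=\sum_{j\ge2}b_j\partial_\xi^2\mathsf u_j .
\end{equation}
Then there are solutions of \eqref{scalar} and \eqref{delta}, of class $C(I;H^3)\cap C^1(I;L^2)$ on each edge, whose data are within $O(\eps^2)$ of $\bar\zeta$ in $L^2$. Every such solution describes the flow in all channels, with error $O(\eps^2)$.
\end{corollary}

\begin{proof}
(a) Suppose that $\mathsf u_j^\eps$ describes the flow. By Theorem~\ref{thm:main} and \eqref{elev}, the functions $\eps^{-2}\mathsf u_j^\eps$, written in the variables $t'=\eps t$ and $x'=\eps x$, converge in $L^2_{\rm loc}$ to
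\[
a_j^+(t'-x'/c_j)+a_j^-(t'+x'/c_j).
\]
In these variables the last two terms of \eqref{scalar} carry a factor $\eps^2$. The limit is therefore annihilated by $\partial_{t'}-c_j\partial_{x'}$. This forces $a_j^+$ to be constant, hence zero, a contradiction. Validity for all incoming waves thus requires $S_{jk}=0$ for all $j,k\in\mathsf E_-$. The off-diagonal entries of $S$ are positive, and $S_{11}=0$ is \eqref{balance}.

(b) Now $S_{11}=0$ and $S_{j1}=1$ for $j\ge2$. Let $A$ solve \eqref{kdv} with the upper sign for all $\chi\in\R$, with $A(\cdot,0)=a_1^-$. On every edge, $\bar\zeta$ agrees up to negligible terms with
\[
\hat\zeta=\eps^2\omega(\eps^3|\xi|)\,A\bigl(\eps(t-\xi/c),\eps^3\xi\bigr).
\]
Since $b_1=\sum_{j\ge2}b_j$, a smooth function on the line, copied onto all outgoing edges, satisfies \eqref{delta}. This applies to $\hat\zeta$. It also applies to the solution of \eqref{scalar} on the line with the same data as $\hat\zeta$, which proves existence.

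By \eqref{kdv}, $\hat\zeta$ solves \eqref{scalar} up to a residual of size $O(\eps^{13/2})$ in $L^2$. Let $\mathsf u$ be any solution as in the statement, put $g=\mathsf u-\hat\zeta$, and let $\|g\|^2=\sum_jb_j\|g_j\|_{L^2}^2$. In the derivative of $\frac12\|g\|^2$, all vertex terms cancel by \eqref{delta} and \eqref{balance}, except for
\[
\frac{ch^2}{12}\Bigl(b_1(\partial_\xi g_1)^2-\sum_{j\ge2}b_j(\partial_\xi g_j)^2\Bigr).
\]
This is nonpositive by Jensen's inequality. Since $|\partial_\xi\hat\zeta|\lesssim\eps^3$, we get
\[
\frac{d}{dt}\|g\|^2\lesssim\eps^3\|g\|^2+\eps^{13/2}\|g\| .
\]
Hence $\|g\|\lesssim\eps^2$ on $I$, and Theorem~\ref{thm:main} with \eqref{elev} concludes the proof.
\end{proof}

\begin{remark}
Conditions \eqref{delta} are the $\delta$-type conditions with separated first derivative of \cite{MNS}, in the form given in \cite{MNS2} and with the widths as weights. With these weights, \eqref{balance} is the relation between the first-order coefficients under which the three-edge $\delta$-type example of \cite{MNS} conserves mass. For $b_1=2b_2=2b_3$ and the unknowns $\sqrt{b_j}\,\mathsf u_j$, conditions \eqref{delta} become those of the solitary wave example in \cite{CdN}. These scalar models therefore describe forks that do not reflect. For all other forks the reflected wave has the same order as the incident one, and the two-way system \eqref{kdv}--\eqref{S} is needed.
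\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{ABZ} T. Alazard, N. Burq, C. Zuily, \emph{Cauchy theory for the gravity water waves system with non localized initial data}, arXiv:1305.0457.
\bibitem{AL} B. Alvarez-Samaniego, D. Lannes, \emph{Large time existence for 3D water-waves and asymptotics}, Invent. Math. 171 (2008).
\bibitem{AC} J. Angulo Pava, M. Cavalcante, \emph{Dynamics of the Korteweg--de Vries equation on a balanced metric graph}, arXiv:2402.01561.
\bibitem{BL} D. J. Benney, J. C. Luke, \emph{On the interactions of permanent waves of finite amplitude}, J. Math. and Phys. 43 (1964).
\bibitem{BC} J. L. Bona, R. C. Cascaval, \emph{Nonlinear dispersive waves on trees}, Can. Appl. Math. Q. 16 (2008).
\bibitem{BCL} J. L. Bona, T. Colin, D. Lannes, \emph{Long wave approximations for water waves}, Arch. Ration. Mech. Anal. 178 (2005).
\bibitem{BDS} Y. Brenier, C. De Lellis, L. Sz\'ekelyhidi, \emph{Weak-strong uniqueness for measure-valued solutions}, Comm. Math. Phys. 305 (2011).
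\bibitem{BPR} M. Briani, G. Puppo, M. Ribot, \emph{Angle dependence in coupling conditions for shallow water equations at canal junctions}, arXiv:2105.01741.
\bibitem{CDG} J.-G. Caputo, D. Dutykh, B. Gleyse, \emph{Coupling conditions for water waves at forks}, Symmetry 11 (2019).
\bibitem{Cav} M. Cavalcante, \emph{The Korteweg--de Vries equation on a metric star graph}, Z. Angew. Math. Phys. 69 (2018).
\bibitem{CdN} M. Cavalcante, N. De Nitti, \emph{Dynamics of solutions to the Korteweg--de Vries equation on a $\mathcal Y$-junction}, arXiv:2611.01856.
\bibitem{CM} M. Cavalcante, J. Marques, \emph{The Korteweg--de Vries equation on general star graphs}, arXiv:2502.07967.
\bibitem{CR} D. Chiron, F. Rousset, \emph{The KdV/KP-I limit of the nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 42 (2010).
\bibitem{Cra} W. Craig, \emph{An existence theory for water waves and the Boussinesq and Korteweg--de Vries scaling limits}, Comm. Partial Differential Equations 10 (1985).
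\bibitem{Daf} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. 70 (1979).
\bibitem{ES} W. Eckhaus, P. Schuur, \emph{The emergence of solitons of the Korteweg--de Vries equation from arbitrary initial conditions}, Math. Methods Appl. Sci. 5 (1983).
\bibitem{GT} K. Grunert, G. Teschl, \emph{Long-time asymptotics for the Korteweg--de Vries equation via nonlinear steepest descent}, Math. Phys. Anal. Geom. 12 (2009).
\bibitem{HK} D. Han-Kwan, \emph{From Vlasov--Poisson to Korteweg--de Vries and Zakharov--Kuznetsov}, Comm. Math. Phys. 324 (2013).
\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru, M. A. Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}, arXiv:2309.05625.
\bibitem{Joh} R. S. Johnson, \emph{On the development of a solitary wave moving over an uneven bottom}, Proc. Cambridge Philos. Soc. 73 (1973).
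\bibitem{JS} P. Joly, A. Semin, \emph{Construction and analysis of improved Kirchhoff conditions for acoustic wave propagation in a junction of thin slots}, ESAIM Proc. 25 (2008).
\bibitem{Kat} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983).
\bibitem{KT} K. R. Khusnutdinova, M. R. Tranter, \emph{Modelling of nonlinear wave scattering in a delaminated elastic bar}, arXiv:1510.09141.
\bibitem{Lig} J. Lighthill, \emph{Waves in Fluids}, Cambridge University Press, 1978.
\bibitem{Lio} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford University Press, 1996.
\bibitem{MW} M. Ming, C. Wang, \emph{Local well-posedness of the capillary-gravity water waves with acute contact angles}, arXiv:2112.14001.
\bibitem{MNS} D. Mugnolo, D. Noja, C. Seifert, \emph{Airy-type evolution equations on star graphs}, Anal. PDE 11 (2018); arXiv:1608.01461.
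\bibitem{MNS2} D. Mugnolo, D. Noja, C. Seifert, \emph{On solitary waves for the Korteweg--de Vries equation on metric star graphs}, arXiv:2402.08368.
\bibitem{NS} A. Nachbin, V. S. Sim\~oes, \emph{Solitary waves in forked channel regions}, J. Fluid Mech. 777 (2015).
\bibitem{SW} G. Schneider, C. E. Wayne, \emph{The long-wave limit for the water wave problem I}, Comm. Pure Appl. Math. 53 (2000).
\bibitem{Sto} J. J. Stoker, \emph{Water Waves}, Interscience, 1957.
\bibitem{TZ} F. D. Tappert, N. J. Zabusky, \emph{Gradient-induced fission of solitons}, Phys. Rev. Lett. 27 (1971).
\end{thebibliography}

\end{document}
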